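# Prescribing the source of a bordism class in dimension 4, with applications to Morse complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Morse complexity of a bordism class is the least number of handles in a manifold representing it. Manin, Tshishiku and Weinberger proved that, for a finite complex and in every dimension except 4, it is determined up to a bounded error by the higher signatures. We settle the remaining dimension. In fact, we show that a single 4-manifold represents all classes with vanishing higher signatures. The proof removes $S^2\times S^2$ summands from the source of a map without changing its bordism class. We also obtain explicit estimates for infinite complexes, and maps of unbounded degree onto every rationally inessential 4-manifold.

## 1. Introduction

Gromov [Gr, §8½] proposed measuring a homology or bordism class by the number of critical points needed for a Morse function on a manifold representing it. This *Morse complexity* was recently studied by Manin, Tshishiku and Weinberger [MTW]. They show in [MTW, §2.2] that, for a finite complex $X$ and $d\neq4$, the Morse complexity of a class in $\Omega_d(X)$ is determined by its higher signatures up to an error depending only on $X$ and $d$. Their proof uses the high-dimensional theory of open books [Qu], which does not cover dimension 4. There they prove a weaker statement: if $\alpha\in\Omega_4(X)$ has vanishing higher signatures, then $n\alpha$ has Morse complexity $O(\log^2 n)$. They also remark that it would be desirable to weaken the finiteness assumption on $X$.

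The loss in dimension 4 comes from stabilization. Kreck's theory [Kr] identifies the source of a map only up to an uncontrolled number of $S^2\times S^2$ summands. These cannot simply be discarded, since the map may be essential on both factors. We remove them by surgery on other spheres, chosen so that they are null-homotopic in the target and so that the surgery still returns the unstabilized manifold. The geometric tools are classical: Norman's trick [No], and the idea of changing the splitting of a stabilized manifold, which goes back to Wall [W1] and Cappell and Shaneson [CS].

### Statement of results and outline

Let $X$ be a connected CW complex with fundamental group $\pi$ and classifying map $c\colon X\to B\pi$. A *model* for $\pi$ is a closed, connected, oriented, smooth 4-manifold $N$ with non-spin universal cover, together with an isomorphism $\varphi\colon\pi_1(N)\to\pi$. It defines a class $[N,\varphi]\in\Omega_4(B\pi)$. Our first result bounds the number of stabilizations needed to map a model to $X$.

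**Theorem A.** *Suppose that $\pi_2(X)$ is generated by $m$ elements as a $\mathbb Z\pi$-module, and let $(N,\varphi)$ be a model. A class $\alpha\in\Omega_4(X)$ is represented by a map $N\,\#\,m(S^2\times S^2)\to X$ inducing $\varphi$ if and only if $c_*\alpha=[N,\varphi]$.*

The number $m$ cannot be lowered in general (Example 3.3). However, $\pi_2(X)$ need not be finitely generated, even for finite $X$. The next result avoids this hypothesis at the price of a factor 2.

**Theorem B.** *Suppose that $X$ has finite 2-skeleton $K$, and let $D$ be the double of an oriented 4-dimensional 2-handlebody thickening $K$. If $(N,\varphi)$ is a model and $c_*\alpha=[N,\varphi]$, then $2\alpha$ is represented by a map $N\#N\#D\to X$.*

From this we deduce the missing case of the theorem of Manin, Tshishiku and Weinberger. We write $\operatorname{MC}$ for Morse complexity.

**Theorem C.** *Let $X$ be a finite connected complex or, more generally, a connected complex with finite 2-skeleton and finitely generated $H_4(X;\mathbb Z)$. There is a closed, connected, oriented 4-manifold $U$ such that every class in $\Omega_4(X)$ with vanishing higher signatures is represented by a map $U\to X$. Consequently,*
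$$|\operatorname{MC}(\alpha)-\operatorname{MC}(\beta)|\le \operatorname{MC}(U)$$
*whenever $\alpha,\beta\in\Omega_4(X)$ have the same higher signatures.*

In particular, the bound $O(\log^2n)$ improves to a constant.

Section 2 fixes notation and reviews known facts about stabilization. Theorem A is proved in Section 3, and Theorems B and C in Section 4. In Section 5 we compare Morse complexity in $X$ and in $B\pi$ with explicit constants, and discuss other complexities and mapping degrees.

## 2. Generalities about Bordism and Stabilization

Nothing in this section is new. We include proofs to obtain the statements in the form we need.

### 2.1. Notation and conventions

Manifolds are smooth and oriented, and 4-manifolds are closed and connected unless otherwise stated. Homomorphisms of fundamental groups are taken up to conjugation. We abbreviate $S^2\times S^2$ to $H$.

*Bordism.* Since $\Omega_1=\Omega_2=\Omega_3=0$ and $\Omega_4\cong\mathbb Z$, there is an isomorphism
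$$\Omega_4(X)\cong H_4(X;\mathbb Z)\oplus\mathbb Z,\qquad [M,f]\mapsto (f_*[M],\sigma(M)).$$
The *higher signatures* of $[M,f]$ are $\sigma(M)$ and the class $c_*f_*[M]\in H_4(B\pi;\mathbb Q)$. Sums of bordism classes are represented by connected sums.

We write $\operatorname{MC}(M)$ for the least number of handles of $M$, and $\operatorname{MC}(\alpha)$ for its minimum over all representatives of $\alpha$. Allowing disconnected or empty representatives would only change the value at $\alpha=0$.

*Intersection numbers.* We use the equivariant intersection form $\lambda$ on $\pi_2(Q)$ of a 4-manifold $Q$, with values in $\mathbb Z[\pi_1Q]$; see [FQ, §1.7]. Spheres are oriented and joined to the base point by paths.

A transverse double point $p$ has a sign $\varepsilon_p$. Once its two sheets are ordered, it also has a group element $g_p$, represented by the loop that reaches $p$ along the first sheet and returns along the second. Reversing the order inverts $g_p$ and preserves $\varepsilon_p$.

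For two spheres, $\lambda(S,S')=\sum_p\varepsilon_pg_p$. For a single generically immersed sphere,
$$\lambda(S,S)=\nu+\bar\nu+e,\qquad \nu=\sum_p\varepsilon_pg_p. \tag{1}$$
Here $p$ runs over the double points of $S$, the bar inverts group elements, and $e$ is the normal Euler number.

### 2.2. Splitting off summands

**Lemma 2.1.** *Let $E_1,\dots,E_k,T_1,\dots,T_k$ be embedded spheres in a 4-manifold $Q$, disjoint except that $E_i$ meets $T_i$ transversely in one point. Suppose that $T_i\cdot T_i=0$ and that $E_i\cdot E_i$ is even. Let $P$ be the result of surgery on the $T_i$.*

1. *$Q$ is diffeomorphic to $P\#kH$.*
2. *If $E_i\cdot E_i=0$ for all $i$, then surgery on the $E_i$ also yields $P$.*

*Both identifications are compatible with fundamental groups.*

*Proof.* A regular neighborhood $R_i$ of $E_i\cup T_i$ is a punctured $S^2$-bundle over $S^2$ with section $E_i$ and fiber $T_i$. The bundle is trivial because $E_i\cdot E_i$ is even. Surgery on $T_i$ turns $R_i$ into a 4-ball, which proves (1).

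If $E_i\cdot E_i=0$, surgery on $E_i$ also turns $R_i$ into a ball. The way the balls are attached is immaterial, since every diffeomorphism of $S^3$ extends over $B^4$ [Ce]. This proves (2). All the manifolds involved share the complement of the $R_i$, which carries their fundamental group. ∎

**Lemma 2.2** (compare [W1]). *If $N$ has non-spin universal cover, then surgery on $k$ disjoint, framed, null-homotopic circles in $N$ yields $N\#kH$, compatibly with fundamental groups.*

*Proof.* Homotopic families of disjoint circles in a 4-manifold are isotopic. The result is therefore a connected sum of $N$ with $k$ sphere bundles over $S^2$, and it suffices to treat one nontrivial bundle. Let $T$ be a fiber and $S_0$ a section, so that $S_0\cdot S_0$ is odd.

By hypothesis, $w_2(N)$ is nonzero on $\pi_2(N)$. Thus $N$ contains an immersed sphere of odd square. Tube it to $S_0$. The resulting sphere has even square and meets $T$ once.

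Remove each double point by tubing one sheet, along an arc in the other, into a parallel copy of $T$. This changes the homology class by a multiple of $[T]$, so the square stays even. Now apply Lemma 2.1(1), noting that surgery on $T$ yields $N$. ∎

### 2.3. Representing a class by a stabilized model

The following is a form of Kreck's stable classification [Kr].

**Proposition 2.3.** *If $(N,\varphi)$ is a model and $c_*\alpha=[N,\varphi]$, then for some $k$ the class $\alpha$ is represented by a map $N\#kH\to X$ inducing $\varphi$.*

*Proof.* The group $\pi\cong\pi_1(N)$ is finitely presented. Represent $\alpha$ by $f\colon M\to X$. Connected sums with copies of $S^1\times S^3$, mapped onto loops in $X$, make $f$ surjective on $\pi_1$. The kernel is then normally generated by finitely many elements, which we kill by surgery on circles. So we may assume that $f$ induces an isomorphism on $\pi_1$.

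Choose a connected bordism $V$ over $B\pi$ from $M$ to $N$. After surgery on interior circles, $\pi_1(V)\to\pi$ is an isomorphism. Hence both boundary inclusions induce isomorphisms on $\pi_1$. By handle trading [W2], a 5-dimensional bordism with this property can be built on $M\times I$ using handles of index 2 and 3 only.

Let $Q$ be the level between the 2-handles and the 3-handles. The attaching circles of the 2-handles are null-homotopic in $V$, hence in $M$. So $f$ extends over these handles, and its restriction to $Q$ represents $\alpha$.

Turning $V$ upside down shows that $Q$ is obtained from $N$ by surgery on null-homotopic circles. By Lemma 2.2, $Q\cong N\#kH$. All fundamental groups have been identified with $\pi$ through $V$, so the map induces $\varphi$. ∎

## 3. Removing Summands I: Finitely Generated Second Homotopy

In this section we prove Theorem A. The task is to replace the unspecified number $k$ in Proposition 2.3 by the number of generators of $\pi_2(X)$.

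### 3.1. Isotropic dual systems

**Definition 3.1.** Let $T_1,\dots,T_k\subset Q$ be disjoint embedded spheres with trivial normal bundles. An *isotropic dual system* for them is a generically immersed family of spheres $S_1,\dots,S_k$ such that

* $S_i$ meets $T_i$ transversely in one point and misses $T_j$ for $j\ne i$;
* $\lambda(S_i,S_j)=0$ for all $i$ and $j$, including $i=j$.

The point of the next proposition is that it assumes nothing about the restriction of $f$ to the spheres $T_i$.

**Proposition 3.2.** *Let $S_1,\dots,S_k$ be an isotropic dual system for $T_1,\dots,T_k\subset Q$, and let $P$ be the result of surgery on the $T_i$. If $f\colon Q\to X$ is null-homotopic on every $S_i$, then $f$ is bordant to a map $P\to X$ inducing the same homomorphism on $\pi_1(P)\cong\pi_1(Q)$.*

*Proof.* We first order the sheets at the double points, then embed the $S_i$, and finally perform surgery.

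*Step 1.* Given an ordering of the sheets at every double point of $\bigcup S_i$, put
$$\nu_{ij}=\sum_p\varepsilon_pg_p,$$
summed over the points whose first sheet lies in $S_i$ and whose second lies in $S_j$. We arrange that all $\nu_{ij}$ vanish.

For $i<j$, put $S_i$ first at every point of $S_i\cap S_j$. Then $\nu_{ij}=\lambda(S_i,S_j)=0$ and $\nu_{ji}=0$.

For $i=j$, first add local kinks to $S_i$ until the coefficient of $1$ in $\nu_{ii}$ is zero. This does not change the homotopy class. Next choose one element of each set $\{g,g^{-1}\}$ with $g\ne1$, and order the sheets so that only chosen elements occur as nontrivial labels. If a chosen element $g$ has coefficient $n$ in $\nu_{ii}$, then by (1) its coefficient in $\lambda(S_i,S_i)$ is $n$ or $2n$. Hence $n=0$, and $\nu_{ii}=0$.

*Step 2.* We apply Norman's trick [No]. Orient $T_j$, and base it along $S_j$, so that $\lambda(T_j,S_j)=1$.

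Let $p$ be a double point with first sheet in $S_i$ and second sheet in $S_j$. Take a parallel copy of $T_j$, and an arc in $S_j$ running from $p$ along the second sheet to that copy. Choose all copies and arcs disjoint, with the interiors of the arcs avoiding the double points, the $T_l$ and the copies. Tube the first sheet into the copy, using the normal circle bundle of $S_j$ over the arc.

This removes $p$ and creates no intersections. The copy is oriented so that it meets $S_j$ with sign $-\varepsilon_p$, and it is reached from $S_i$ along the path defining $g_p$. So the class of $S_i$ changes by $-\varepsilon_pg_p[T_j]$.

After treating all double points, we have disjoint embedded spheres $E_i$ with
$$[E_i]=[S_i]-\sum_j\nu_{ij}[T_j]=[S_i]\in\pi_2(Q).$$
They meet the $T_j$ just as the $S_i$ did. Moreover, $E_i\cdot E_i$ is the augmentation of $\lambda(S_i,S_i)$, so it is zero.

*Step 3.* Each $E_i$ has trivial normal bundle and is null-homotopic in $X$. Hence $f$ extends over the trace of the surgeries on the $E_i$. By Lemma 2.1(2), the other end of this trace is $P$, with the stated identification of fundamental groups. ∎

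### 3.2. The proof of Theorem A

The condition is necessary, because a map $N\#mH\to B\pi$ inducing $\varphi$ is homotopic to one that is constant on the summands $H$, and is therefore bordant to $(N,\varphi)$.

Conversely, let $c_*\alpha=[N,\varphi]$. Proposition 2.3 gives a representative $N\#kH\to X$. Choose generators $z_1,\dots,z_m$ of $\pi_2(X)$. Add $m$ further summands $H$, mapping the $j$-th one to $X$ by the projection to its first factor followed by $z_j$. These maps extend over $S^2\times B^3$, so we obtain a representative
$$f\colon Q=(N\#mH)\#kH\longrightarrow X$$
of the same class $\alpha$.

Let $u_1,\dots,u_m\in\pi_2(Q)$ be the classes of the first factors of the new summands, so that $f_*u_j=z_j$. Let $s_1,\dots,s_k$ be the classes of the first factors of the other summands, and let $T_1,\dots,T_k$ be their second factors. Choose $a_{ij}\in\mathbb Z\pi$ such that
$$f_*\Big(s_i-\sum_j a_{ij}u_j\Big)=0.$$

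Represent the class in parentheses by a sphere $S_i$, obtained by tubing the standard representative of $s_i$ to parallel copies of those of the $u_j$. The tubes can be taken disjoint from all $T_l$. The form $\lambda$ vanishes on the span of the $s_i$ and $u_j$, so the $S_i$ form an isotropic dual system for the $T_i$. Surgery on the $T_i$ yields $N\#mH$, and Proposition 3.2 finishes the proof. ∎

**Example 3.3.** Let $X=(\mathbb{CP}^\infty)^m$, and let $a\in H_4(X)$ be the image of the fundamental class under a map $\#^m\mathbb{CP}^2\to X$ inducing an isomorphism on $H^2$. The form $(x,y)\mapsto\langle x\cup y,a\rangle$ is positive definite of rank $m$. So every manifold representing $a$ has $b_2^+\ge m$. For $N=\overline{\mathbb{CP}}{}^2$ and $\alpha=(a,-1)$, all $m$ summands in Theorem A are therefore needed.

Letting $m$ grow shows that $K(\bigoplus_{\mathbb N}\mathbb Z,2)$ has classes with vanishing higher signatures and unbounded Morse complexity. Thus Theorem C requires some finiteness hypothesis.

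## 4. Removing Summands II: Complexes with Finite 2-Skeleton

The proof of Theorem A used a submodule on which $\lambda$ vanishes and which maps onto $\pi_2(X)$. When $\pi_2(X)$ is not finitely generated, finitely many copies of $H$ cannot supply one. We use a double instead.

### 4.1. The double of the 2-skeleton

After collapsing a maximal tree, we may assume that $K$ has one 0-cell, $a$ 1-cells and $b$ 2-cells. Let $W$ be an oriented 4-dimensional handlebody with corresponding handles and a homotopy equivalence $W\to K$. Its double $D=\partial(W\times I)$ has a decomposition with $2+2a+2b$ handles. The map
$$r\colon D\longrightarrow W\longrightarrow K\subset X$$
is null-bordant, since it extends over $W\times I$. It induces an isomorphism on $\pi_1$, because $W\times I$ is obtained from a collar of $D$ by attaching handles of index at least 3.

**Lemma 4.1.** *There is a subgroup $L\subset\pi_2(D)$ with $\lambda(L,L)=0$ and $r_*L=2\pi_2(X)$.*

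*Proof.* Put the base point on $\partial W$. Let $\iota_0,\iota_1\colon W\to D$ be the inclusions of the two halves. Both are sections of the projection $D\to W$, so they induce the same isomorphism on $\pi_1$. They induce opposite orientations on $W$, and their images have disjoint interiors. Hence, for $x,y\in\pi_2(W)$,
$$\lambda(\iota_0x,\iota_0y)=-\lambda(\iota_1x,\iota_1y),\qquad \lambda(\iota_0x,\iota_1y)=\lambda(\iota_1x,\iota_0y)=0.$$
So $\lambda$ vanishes on $L=\{\iota_0x+\iota_1x : x\in\pi_2(W)\}$. The projection to $W$ sends $\iota_0x+\iota_1x$ to $2x$, and $\pi_2(K)\to\pi_2(X)$ is onto. ∎

### 4.2. The proof of Theorem B

Represent $\alpha$ by $f\colon N\#kH\to X$, using Proposition 2.3. Forming connected sums at the base points gives a representative of $2\alpha$,
$$g=f\#f\#r\colon\ Q=(N\#kH)\#(N\#kH)\#D\longrightarrow X.$$

Let $s_i,t_i$ be the classes of the two factors of the $i$-th summand $H$ in the first copy, based so that $\lambda(s_i,t_i)=1$. Let $s_i',t_i'$ be the corresponding classes in the second copy. Then
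$$g_*s_i=g_*s_i',\qquad g_*t_i=g_*t_i'.$$
By Lemma 4.1 there are $\ell_i\in L$ with $g_*\ell_i=2g_*s_i$. Thus $g_*$ kills the $2k$ classes
$$s_i+s_i'-\ell_i\qquad\text{and}\qquad t_i'-t_i. \tag{2}$$

The form $\lambda$ vanishes on each of these two families. It also vanishes between them, since
$$\lambda(s_i+s_i'-\ell_i,\ t_j'-t_j)=\delta_{ij}-\delta_{ij}=0.$$

Let $T_i$ and $T_i'$ be the standard spheres representing $t_i$ and $s_i'$, respectively. They are disjoint and have trivial normal bundles, and surgery on all of them yields $N\#N\#D$. We represent the classes (2) as follows.

* The sphere $S_i$ is obtained by tubing together the standard sphere representing $s_i$, a parallel copy of $T_i'$, and an immersed sphere in the summand $D$ representing $-\ell_i$.
* The sphere $S_i'$ is obtained by tubing the standard sphere representing $t_i'$ to an oppositely oriented parallel copy of $T_i$.

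Choose the tubes disjoint from all $T_j$ and $T_j'$. Then $S_i$ meets $T_i$ once, $S_i'$ meets $T_i'$ once, and there are no other intersections with the $T_j$ and $T_j'$. So we have an isotropic dual system on which $g$ is null-homotopic. By Proposition 3.2, $g$ is bordant to a map $N\#N\#D\to X$. ∎

### 4.3. The proof of Theorem C

Let $A\subset\Omega_4(X)$ be the subgroup of classes with vanishing higher signatures. Let $A_0\subset A$ be the kernel of $c_*\colon\Omega_4(X)\to\Omega_4(B\pi)$. The group $A$ is finitely generated, and $A/A_0$ embeds in the torsion subgroup of $H_4(B\pi;\mathbb Z)$. Hence $2A_0$ has finite index in $A$.

The manifold $N=D\#\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ is a model and is null-bordant over $B\pi$. By Theorem B, every class in $2A_0$ is represented by a map from
$$U_0=3D\,\#\,2\mathbb{CP}^2\,\#\,2\overline{\mathbb{CP}}{}^2. \tag{3}$$

Choose maps $M_1\to X,\dots,M_q\to X$ whose classes represent the cosets of $2A_0$ in $A$, and set
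$$U=U_0\#M_1\#\cdots\#M_q.$$
Every $M_j$ has signature zero, so a constant map on it is null-bordant. To represent a class in the $j$-th coset, use a suitable map on $U_0$, the chosen map on $M_j$, and constant maps on the other summands. This proves the first assertion.

Now suppose that $\alpha$ and $\beta$ have the same higher signatures, so that $\beta-\alpha\in A$. If $M$ represents $\alpha$, then $M\#U$ represents $\beta$. Therefore $\operatorname{MC}(\beta)\le\operatorname{MC}(\alpha)+\operatorname{MC}(U)$, and the reverse estimate follows by symmetry. ∎

**Remark 4.2.** The manifold $U_0$ depends only on the 2-skeleton of $X$, whereas $U$ may depend on the higher cells. We do not know whether $U$ can always be chosen to depend only on the 2-skeleton.

## 5. Applications

### 5.1. Explicit comparison with the classifying space

Theorem C compares two classes in the same complex. Theorems A and B also allow us to compare a class with its image in $B\pi$. The inequality $\operatorname{MC}(c_*\alpha)\le\operatorname{MC}(\alpha)$ is immediate. The following converse estimates make no assumption on the cells of higher dimension.

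**Proposition 5.1.** *Let $\alpha\in\Omega_4(X)$.*

1. *If $\pi$ has a presentation with $a$ generators and $b$ relators, and $\pi_2(X)$ is generated by $m$ elements over $\mathbb Z\pi$, then*
$$\operatorname{MC}(\alpha)\le\operatorname{MC}(c_*\alpha)+2(a+b+m+1).$$
2. *If $X$ has one 0-cell, $a$ 1-cells and $b$ 2-cells, then*
$$\operatorname{MC}(2\alpha)\le2\operatorname{MC}(c_*\alpha)+6(a+b)+2.$$

*Proof.* Let $M\to B\pi$ represent $c_*\alpha$ with $h=\operatorname{MC}(c_*\alpha)$ handles. By minimality, $M$ has one 0-handle and one 4-handle. Let $D$ be the double associated, as in Section 4.1, with the presentation complex in (1) and with the 2-skeleton in (2). Then
$$M\#D\#\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$$
represents $c_*\alpha$ and has $h+2a+2b+2$ handles.

We turn this manifold into a model without increasing the number of handles. Let $x_1,\dots,x_n$ be the generators given by the 1-handles of $M$. Choose words $w_i$ in the generators of $D$ with the same images in $\pi$. The elements $x_iw_i^{-1}$, together with the generators of $D$, form a basis of the free group on all the 1-handles. After 1-handle slides, the $x_iw_i^{-1}$ are therefore the core circles of summands $S^1\times B^3$ of the 1-handlebody.

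Surgery on these circles replaces those summands by copies of $B^2\times S^2$. This exchanges $n$ 1-handles for $n$ 2-handles. The circles are null-homotopic in $B\pi$, so the bordism class is unchanged.

The resulting manifold $N$ has fundamental group
$$(\pi_1(M)*\pi)\big/\langle\!\langle x_iw_i^{-1}\rangle\!\rangle.$$
This group is generated by the factor $\pi$, and hence maps isomorphically to $\pi$. Since $N$ has a $\mathbb{CP}^2$ summand, it is a model.

For (1), Theorem A adds $2m$ handles. For (2), Theorem B gives a representative with $2(h+2a+2b+2)-2+2a+2b$ handles. ∎

### 5.2. Other complexities

Because Theorem C produces a fixed manifold, it is not specific to counting handles. Let $\kappa$ be a nonnegative invariant of 4-manifolds with $\kappa(M\#M')\le\kappa(M)+\kappa(M')$. Examples are the trisection genus [GK] and the least number of 4-simplices in a triangulation. Define $\kappa(\alpha)$ as the infimum over representatives of $\alpha$. The last paragraph of Section 4.3 then gives the following.

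**Corollary 5.2.** *For $X$ and $U$ as in Theorem C, classes with the same higher signatures satisfy $|\kappa(\alpha)-\kappa(\beta)|\le\kappa(U)$.*

### 5.3. Mapping degrees

Degrees of maps between simply connected 4-manifolds are governed by intersection forms; see Duan and Wang [DW]. Crowley and Löh [CL] showed that every finite functorial seminorm on fourth homology vanishes on simply connected spaces. Here *functorial* means that continuous maps do not increase the seminorm. Our results extend this vanishing to all rationally inessential 4-manifolds.

**Corollary 5.3.** *Let $M$ be a 4-manifold such that $c_*[M]$ has finite order $d$ in $H_4(B\pi_1(M);\mathbb Z)$. Then a single 4-manifold admits maps to $M$ of every degree in $d\mathbb Z$. In particular, every finite functorial seminorm on $H_4(-;\mathbb R)$ vanishes on $[M]$.*

*Proof.* Apply Theorem C with $X=M$ to the classes $(dn[M],0)$, for $n\in\mathbb Z$. This gives maps $U\to M$ of degree $dn$. A finite functorial seminorm then satisfies $d|n|\,\|[M]\|\le\|[U]\|<\infty$ for every $n$, so $\|[M]\|=0$. ∎

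For the degrees in $2d\mathbb Z$, the source can be written down explicitly. It is the manifold $U_0$ of (3), where $D$ is the double of the union of the 0-, 1- and 2-handles of $M$.
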